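\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[]{Bertrand's problem for a charged particle on a surface of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the metrics, potentials and magnetic fields on a surface of revolution for which all motions close to a stable circular motion are periodic. This solves the electromagnetic Bertrand problem. The proof is based on the period function of a family of planar centres. We also extend Perlick's classification of Bertrand spacetimes to the rotating case.
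\end{abstract}

\maketitle

\section{Introduction}

Bertrand's theorem \cite{Ber} singles out the laws of Newton and Hooke, among the central forces in the plane, by the periodicity of their bounded motions. The question makes sense on any surface of revolution, and then the metric is also an unknown. For surfaces without equators\footnote{An equator is a parallel which is a geodesic.} the answer was found by Darboux \cite{Dar} and, in the language of static spacetimes, by Perlick \cite{Per}. Zagryadskii, Kudryavtseva and Fedoseev \cite{ZKF} obtained it under weaker hypotheses. Equators were treated in \cite{KF1,KF2}, and they bring in the surfaces of Tannery (see \cite[Chapter 4]{Bes}).

A charged particle can also feel a central magnetic field. Bertrand's problem in the presence of both fields was proposed in \cite[Section 1.4, Problem 1]{ZKF}. Kudryavtseva and Podlipaev \cite{KP} studied the case without potential. They proved that all sufficiently slow motions in a non-zero central magnetic field are periodic if and only if the curvature is constant and the field is uniform, and they pointed out that the description of the \emph{electromagnetic Bertrand systems} remained open. As far as we know, this is the closest result in the literature. Our purpose is to give that description. The metric, the potential and the magnetic field will be arbitrary smooth data, equators will be allowed, and periodicity will be required only near one circular motion. We will find three explicit magnetic families and prove that there are no others.

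The starting point is the method of Ortega and Rojas \cite{OR24} for the relativistic Bertrand problem (see also \cite{OR19}). Periodicity produces a family of planar isochronous centres with a common period and, since the centre moves with the angular momentum, the period constants become differential equations for the unknown force. First we will use these equations to prove that the data are analytic. We have three unknown functions instead of one, and so the elimination performed in \cite{OR24} will be replaced by a different argument. Using the independence of the two turning points of an orbit, we will show that the energy of the circular motions is an algebraic function of the angular momentum, and that the effective potential minus this function is a perfect square. After this, one period constant will be enough to find the magnetic families. Finally we will discuss the case of an equator, where the centre does not move.

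\section{Statement of the results}

Let $f>0$, $a$ and $V$ be functions of class $C^\infty$ on an open interval $J$. On $J\times\R/2\pi\mathbb Z$ we consider the metric $dr^2+f(r)^2d\theta^2$, the magnetic field $a'(r)\,dr\wedge d\theta$ and the potential $V(r)$. The Lagrangian is
\[
\mathcal L=\tfrac12\bigl(\dot r^2+f(r)^2\dot\theta^2\bigr)+a(r)\dot\theta-V(r).
\]
The angular momentum $L=f^2\dot\theta+a$ is conserved. With the effective potential
\begin{equation}\label{W}
W(r,L)=\frac{(L-a(r))^2}{f(r)^2}+2V(r)
\end{equation}
the equations of motion become
\begin{equation}\label{motion}
\ddot r=-\tfrac12W_r(r,L),\qquad \dot\theta=\tfrac12W_L(r,L),
\end{equation}
and $E=\dot r^2+W$ is twice the energy. Every function $W=W_2(r)L^2+W_1(r)L+W_0(r)$ with $W_2>0$ comes from a unique system, namely
\begin{equation}\label{recover}
f^{-2}=W_2,\qquad a=-\frac{W_1}{2W_2},\qquad 2V=W_0-\frac{W_1^2}{4W_2}.
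\end{equation}

A \emph{circular motion} is a solution with constant $r$ and $\dot\theta\neq0$. It corresponds to a pair $(r_0,L_0)$ where $W_r=0$ and $W_L\neq0$. We say that it has the \emph{Bertrand property} if it is orbitally stable and its orbit has a neighbourhood in the phase space filled with periodic solutions.

\begin{thm}\label{main}
A circular motion $(r_0,L_0)$ has the Bertrand property if and only if there is a rational number $\kappa\neq0$ such that, near $r_0$ and after a translation of $r$, the system is of one of the following types. All constants and functions are real.

In the first three types $a$ is constant.
\begin{itemize}
\item[(K)] For some function $z(r)$ and some $V_1\neq0$,
\[
f^{-2}=\kappa z'=z^2+b,\qquad V=V_0+V_1z.
\]
\item[(H)] For some function $z(r)\neq 0$ and some $V_1\neq0$,
\[
f^{-2}=2\kappa z'=z^2+b+dz^{-2},\qquad V=V_0+V_1z^{-2}.
\]
\item[(T)] $V$ is constant, $f'(r_0)=0>f''(r_0)$ and, whenever $r_-<r_0<r_+$ and $f(r_-)=f(r_+)$,
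\[
f(r_\pm)=f(r_0)\cos\frac{r_+-r_-}{2\kappa f(r_0)}.
\]
\end{itemize}

In the other three types $W=h(L)+u(r,L)^2$ with $u(r_0,L_0)=0$, and $A$ denotes an affine function of $L$.
\begin{itemize}
\item[(M1)] For some $k\neq0$, some solution $s(r)\neq0$ of $s''+ks=0$, and $A(L_*)\neq0$,
\[
h=h_0+k\kappa^2(L-L_*)^2,\qquad u=\frac{A(L)-\kappa(L-L_*)s'(r)}{s(r)}.
\]
\item[(M2)] $h=h_0+4\kappa bL$ and $u=br-A(L)/r$, with $b\neq0$ and $A'\neq0$.
\item[(M3)] $h=h_0+2\kappa bL$ and $u=br-A(L)$, with $b\neq0$ and $A'\neq0$.
\end{itemize}
In all cases the angle $\theta$ changes by $\pm2\pi\kappa$ during each radial oscillation.
\end{thm}

The proof occupies Sections~\ref{sec:iso}--\ref{sec:equator}.

The types (K), (H) and (T) are the Kepler, Hooke and Tannery systems of \cite{Dar,Per,ZKF,KF2}. If the magnetic field does not vanish identically near $r_0$, only (M1)--(M3) can occur, and then \eqref{recover} gives the metric, the field and the potential explicitly. Type (M2) is the familiar oscillator in a uniform field on a plane or a cone, and (M3) describes uniform crossed fields on a cylinder. For fixed $L$, the potentials in (M1) are the classical ones of P\"oschl--Teller, Scarf and Morse (see \cite{IH}). What is new is the completeness of the list. The following example shows that (M1) goes beyond constant curvature, even on complete smooth surfaces.

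\begin{prop}\label{example}
Let $\beta\in\,]0,1[$ be rational and $D(r)=\cosh^2r-\beta^2\sinh^2r$. The functions
\[
f=\frac{\sinh r\cosh r}{\sqrt D},\qquad a=\frac{\beta\sinh^2r}{D},\qquad V=-\frac1{2D}
\]
define a smooth system on a complete plane, with non-constant curvature, field strength and potential. All its circular motions have the Bertrand property.
\end{prop}

The last result concerns the stationary axisymmetric Lorentzian metrics
\begin{equation}\label{spacetime}
-\mathcal N(r)^2\bigl(dt-a(r)\,d\theta\bigr)^2+dr^2+f(r)^2d\theta^2,\qquad \mathcal N>0.
\end{equation}
They describe, for instance, the equatorial plane of a rotating body outside its ergoregion. Perlick's theorem deals with the static case $a=0$.

\begin{thm}\label{rotating}
Consider a circular timelike geodesic of \eqref{spacetime} and project all geodesics to the variables $(r,\theta)$. The circular geodesic is orbitally stable and all nearby geodesics have periodic projection if and only if the system $f$, $a$, $V=-1/(2\mathcal N^2)$, with the corresponding circular motion, is in the list of Theorem~\ref{main}.
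\end{thm}

These two statements are proved in Section~\ref{sec:appl}.

\section{Bertrand's property and isochronous families}\label{sec:iso}

Assume that $W_r=0$ and $W_{rr}>0$ at $(r_0,L_0)$. For $L$ near $L_0$ the function $W(\cdot,L)$ has a non-degenerate minimum at a point $\rho(L)$, with value $h(L)$. Near $(r_0,L_0)$ we can write
\[
W=h(L)+u(r,L)^2,\qquad u_r>0,
\]
where $u$ is smooth, and analytic if $W$ is analytic. We use $(u,L)$ as local coordinates. The involution $\sigma(u,L)=(-u,L)$ exchanges the two turning points $r_-<r_+$ of each orbit, and we write $\sigma g$ for $g\circ\sigma$. Define
\[
F=\frac{W_L}{2u_r},\qquad \psi=\frac{W_L}{W_r}=\frac Fu .
\]
If $E=h(L)+\tau^2$, the increment of $\theta$ in one radial period is
\begin{equation}\label{Theta}
\Theta(\tau,L)=\int_{r_-}^{r_+}\frac{W_L\,dr}{\sqrt{E-W}}=2\int_0^\tau\frac{F+\sigma F}{\sqrt{\tau^2-u^2}}\,du.
\end{equation}
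By the uniqueness for Abel's integral equation, $\Theta\equiv2\pi\kappa$ if and only if $F+\sigma F=2\kappa$. Equivalently,
\begin{equation}\label{iso}
\psi-\sigma\psi=\frac{2\kappa}{u}.
\end{equation}
Descriptions of isochronicity by means of this involution are classical (see \cite{CMV}).

\begin{defi}
We say that $W$ is an isochronous family at $(r_0,L_0)$ if $W_r=0$ and $W_{rr}>0$ at this point and \eqref{iso} holds near it for some real $\kappa\neq0$.
\end{defi}

In this case, with $\theta$ as independent variable, the centres of the first equation in \eqref{motion} are all isochronous with period $2\pi|\kappa|$. The even terms in the Taylor expansion of $F$ give
\begin{equation}\label{constants}
h'(L)=2\kappa\,u_r(\rho(L),L),\qquad \partial_u^{2n}F\big|_{u=0}=0\quad(n\geq1).
\end{equation}
The latter expressions are the period constants, up to numerical factors. Also, the turning points $r_\pm(E,L)$ satisfy $\partial_Lr_\pm=-\psi(r_\pm,L)$, so that \eqref{iso} can be written as
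\begin{equation}\label{width}
\partial_L(r_+-r_-)=-\frac{2\kappa}{\sqrt{E-h(L)}}.
\end{equation}

\begin{lem}\label{translation}
A circular motion $(r_0,L_0)$ has the Bertrand property if and only if $W$ is an isochronous family at $(r_0,L_0)$ with $\kappa\in\Q$.
\end{lem}

\begin{proof}
The condition is sufficient because a non-degenerate minimum is stable and an orbit with $\Theta\in2\pi\Q$ is periodic.

Assume the Bertrand property and let $\omega\neq0$ be the angular velocity of the circular motion. Consider the solution with $L=L_0$, $r(0)=r_0$ and $\dot r(0)=\epsilon>0$ small. The function $r$ is periodic and non-constant. Its minimal period $T_\epsilon$ and the increment of $\theta$ over this period depend continuously on $\epsilon$. The increment lies in $2\pi\Q$ and so it is a constant $\Theta$. By stability $\dot\theta\to\omega$ uniformly as $\epsilon\to0$. Hence $\Theta\neq0$ and $T_\epsilon\to T_0=\Theta/\omega>0$. The quotient $(r-r_0)/\epsilon$ converges on bounded intervals to the solution of
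\[
\ddot\xi+\tfrac12W_{rr}(r_0,L_0)\xi=0,\qquad \xi(0)=0,\quad\dot\xi(0)=1.
\]
Since $\xi(T_0)=0$, we have $W_{rr}(r_0,L_0)>0$. Now the function \eqref{Theta} is defined for small $\tau>0$ and $|L-L_0|$. It is continuous with values in $2\pi\Q$, so it is identically equal to $\Theta\neq0$.
\end{proof}

\begin{rem}
Circles of equilibria have not been counted as circular motions, but they lead to nothing new. Suppose that $W_r=W_L=0<W_{rr}$ at $(r_0,L_0)$ and that all nearby solutions are periodic or constant. Then \eqref{Theta} is constant, and $\kappa=0$ because $F(r_0,L_0)=0$. Thus $W_L=0$ at $(\rho(L),L)$, that is, $a(\rho(L))=L$. It follows that $\rho$ is a local diffeomorphism and that $V'(\rho(L))=0$. So $V$ is constant near $r_0$, and this is the case solved in \cite{KP}.
\end{rem}

We can already prove one half of Theorem~\ref{main}.

\begin{prop}\label{sufficiency}
The six types are isochronous families, with constant $\pm\kappa$.
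\end{prop}

\begin{proof}
In the first three types put $\ell=L-a\neq0$. For (K) we have $dz/d\theta=\dot r/(\kappa\ell)$ and
\[
E=\kappa^2\ell^2\Bigl(\frac{dz}{d\theta}\Bigr)^2+\ell^2(z^2+b)+2V_0+2V_1z.
\]
This is a harmonic oscillator of period $2\pi|\kappa|$. For (H) the same computation shows that $y=z^2$ satisfies $\kappa^2\,d^2y/d\theta^2+y=\text{constant}$, and $d\ell^2+2V_1=\ell^2z^4>0$ at a circular motion. In both cases $W$ is strictly convex in $z$, so $W_{rr}>0$. For (T), the condition on $f$ says that
\[
r_+-r_-=2|\kappa|f(r_0)\arccos\frac{|\ell|}{f(r_0)\sqrt{E-2V}},
\]
and \eqref{width} follows by differentiation.

In the remaining types it is enough to check that $u_r(r_0,L_0)\neq0$ and that $\psi-\kappa/u$ is locally a function of $(W,L)$. If $u_r<0$ we then change the signs of $u$ and $\kappa$. For (M1) let $B=\kappa(L-L_*)$, let $\delta$ be the constant $s'^2+ks^2$, and put $v=(\delta B-As')/s$. Then
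\begin{equation}\label{M1}
W=h_0+\frac{A^2-2ABs'+\delta B^2}{s^2},\qquad u_r=\frac vs,\qquad W_L=\frac{2(A'u+\kappa v)}{s},
\end{equation}
and $v^2=\delta(W-h_0)-kA^2$. At $(r_0,L_0)$ we have $u_r=kB$, which is not zero because $h'(L_0)=W_L\neq0$. Therefore $v$ is locally a function of $(W,L)$, and $\psi=\kappa/u+A'/v$.

For (M2) put $v=br+A/r$. Then $u_r=v/r$, which equals $2b$ when $u=0$. Moreover $v^2=u^2+4bA$ and $\psi=\kappa/u+(\kappa-A')/v$. For (M3), $u_r=b$ and $\psi=\kappa/u-A'/b$.
\end{proof}

\section{Period constants and analyticity}\label{sec:analytic}

In this section and in the next two, $W$ is an isochronous family at $(r_0,L_0)$ with
\begin{equation}\label{moving}
\rho'(L_0)\neq0.
\end{equation}
Since $\rho'=-W_{rL}/W_{rr}$, this means that $W_{rL}(r_0,L_0)\neq0$. The local inverse of $\rho$ is denoted by $\lambda$.

\begin{prop}\label{analytic}
The functions $f$, $a$ and $V$ are real analytic near $r_0$.
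\end{prop}

\begin{proof}
Let $X_j$, $Y_j$, $Z_j$ be the values of $\partial_r^jW$, $\partial_r^jW_L$, $\partial_r^jW_{LL}$ at $(r,\lambda(r))$, and let $p=\lambda'\neq0$. Since $W$ is quadratic in $L$,
\begin{equation}\label{rec}
X_{j+1}=X_j'-pY_j,\qquad Y_{j+1}=Y_j'-pZ_j,\qquad Z_{j+1}=Z_j'.
\end{equation}
We have $X_1=0$, $X_2=2u_r^2$ and $Y_0=h'(\lambda)$. From \eqref{constants} and \eqref{rec},
\begin{equation}\label{low}
X_2=\frac{Y_0^2}{2\kappa^2},\qquad p=-\frac{Y_0^2}{2\kappa^2Y_1},\qquad Y_0'=Y_1+pZ_0.
\end{equation}
Say that a function has \emph{order $n$} if it is an analytic function of $Y_0$ and of the derivatives of $Y_1$ and $Z_0$ up to order $n$. By \eqref{low}, the functions $p$, $X_2$ and $X_2'$ have order $0$, and differentiation raises the order by at most one. Induction on \eqref{rec} gives
\begin{align*}
Y_j&=Y_1^{(j-1)}-(j-1)p\,Z_0^{(j-1)}+(\text{order }j-2), & j&\geq2,\\
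X_j&=-p\Bigl[(j-2)Y_1^{(j-2)}-\tbinom{j-1}{2}p\,Z_0^{(j-2)}\Bigr]+(\text{order }j-3), & j&\geq3.
\end{align*}

Next we look at the period constants. We have $F=\frac12W_L\,\partial r/\partial u$ and, at the level of Taylor series,
\[
u=(r-\rho)\sqrt{X_2/2+X_3(r-\rho)/6+\cdots}.
\]
The coefficient of $u^{2n}$ in $F$ is therefore the sum of a non-zero numerical multiple of $Y_0X_2^{-n-3/2}X_{2n+2}$ and an analytic function of $X_2,\dots,X_{2n+1},Y_0,\dots,Y_{2n}$. It vanishes and $Y_0\neq0$, so $X_{2n+2}$ has order $2n-1$. For $n=1$ and $n=2$ we find that
\[
2Y_1''-3pZ_0''\ \text{ has order }1,\qquad 4Y_1^{(4)}-10pZ_0^{(4)}\ \text{ has order }3.
\]
Differentiating the first expression twice, $2Y_1^{(4)}-3pZ_0^{(4)}$ has order $3$. Hence $Y_1^{(4)}$ and $Z_0^{(4)}$ have order $3$. Together with the last equation in \eqref{low}, this is an analytic system of ordinary differential equations in normal form for $(Y_0,Y_1,Z_0)$. These functions are thus analytic. So are $\lambda$ and $X_0$, because $\lambda'=p$ and $X_0'=pY_0$. Finally $W=X_0+Y_0(L-\lambda)+\frac12Z_0(L-\lambda)^2$.
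\end{proof}

\section{The energy of circular motions is algebraic}\label{sec:algebraic}

From now on we work in the field of germs at $(r_0,L_0)$ of meromorphic functions of the complex variables $(r,L)$. The involution $\sigma$ is an automorphism of this field and it fixes $W$, $L$ and $h$. We only need the basic facts on transcendence bases, derivations and traces in characteristic zero (see \cite[Chapters VI and VIII]{Lang}).

\begin{prop}\label{algebraic}
The function $h$ is algebraic over $\C(L)$. Moreover, for all $r\neq r_0$ close to $r_0$, the function $u(r,\cdot)$ belongs to the field $\F=\C(L,h)$.
\end{prop}

\begin{proof}
Let $K$ be the field generated over $\C$ by the coefficients $W_0,W_1,W_2$ and their first and second derivatives, and let $n$ be its transcendence degree. Consider the derivation
\[
\partial=\frac1{W_r}\,\partial_r=\frac1{2u}\,\partial_u ,
\]
which commutes with $\sigma$. The functions $W$, $\psi$ and $\partial\psi$ belong to $K(L)$. Applying $\partial$ to \eqref{iso} and eliminating $u$,
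\begin{equation}\label{cubic}
8\kappa^2\bigl(\partial\psi-\sigma\partial\psi\bigr)+(\psi-\sigma\psi)^3=0.
\end{equation}

\emph{Step 1. The function $\psi$ is algebraic over $K_0=\C(W,L)$.} The Jacobian of $(r,\sigma r)$ with respect to $(u,L)$ equals $2\rho'/u_r$ at $u=0$. By \eqref{moving}, the two turning points $r$ and $\sigma r$ are local coordinates. The elements of $K$ depend only on the first of them and those of $\sigma K$ only on the second. Therefore the field generated by $K$ and $\sigma K$ has transcendence degree $2n$ over $\C$.

The field $K_0$ has transcendence degree $2$. Thus a transcendence basis $\mathcal B$ of $K(L)$ over $K_0$ has at most $n-1$ elements, while the field $\widehat K$ generated by $K(L)$ and $\sigma K(L)$ has transcendence degree at least $2n-2$ over $K_0$. Since $\widehat K$ is algebraic over $K_0(\mathcal B,\sigma\mathcal B)$, the sets $\mathcal B$ and $\sigma\mathcal B$ are disjoint and together they form a transcendence basis of $\widehat K$ over $K_0$.

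Suppose that $\psi$ is transcendental over $K_0$ and choose $\mathcal B$ containing $\psi$. Let $D_1$ and $D_2$ be the partial derivatives with respect to $\psi$ and $\sigma\psi$ in this basis, extended to derivations of $\widehat K$ over $K_0$. Then $D_1$ maps $K(L)$ into itself and vanishes on $\sigma K(L)$, and $D_2$ vanishes on $K(L)$. In particular $D_2D_1$ annihilates $\partial\psi$ and $\sigma\partial\psi$. Applying it to \eqref{cubic} we obtain $-6(\psi-\sigma\psi)=0$, in contradiction with \eqref{iso}.

\emph{Step 2. The function $h$ is algebraic.} By Step 1 and \eqref{iso}, the functions $\psi$, $\sigma\psi$, $u$ and $h=W-u^2$ are algebraic over $K_0$. If $h$ were transcendental over $\C(L)$, then $L$, $h$ and $W$ would be algebraically independent, because $W$ is not constant for fixed $L$. This is impossible.

\emph{Step 3. A trace computation.} Let $K_1=\C(W,L,h)$ and $\psi_0=\psi-\kappa/u$. By \eqref{iso}, $\sigma\psi_0=\psi_0$. The field $K_2=K_1(\psi,u)=K_1(\psi_0,u)$ is a finite extension of $K_1$, and $u^2\in K_1$. All the elements of $K_1(\psi_0)$ are fixed by $\sigma$, so $u\notin K_1(\psi_0)$. Hence $K_2$ is quadratic over $K_1(\psi_0)$ and $\psi_0u$ has trace zero in this extension. By transitivity,
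\[
\operatorname{Tr}_{K_2/K_1}(\psi_0u)=0 .
\]
If $u\notin K_1(\psi)$, the same argument gives $\operatorname{Tr}_{K_2/K_1}(\psi u)=0$. But $\psi u-\psi_0u=\kappa$ has non-zero trace. We conclude that $u\in K_1(\psi)\subset K(L,h)$.

This means that $u$ is a quotient of two polynomials in $L$ and $h(L)$ whose coefficients are analytic in $r$. The denominator vanishes identically in $L$ only for isolated values of $r$, and the result follows.
\end{proof}

So $W(r,\cdot)-h$ is a square in $\F$ for a continuum of values of $r$. This leaves three possibilities.

\begin{lem}\label{three}
One of the following holds near $(r_0,L_0)$, where $z(r)$ is a complex-valued analytic function with $z'(r_0)\neq0$ and $\phi\neq0$ is an affine function of $L$.
\begin{itemize}
\item[(i)] $h$ is a polynomial of degree at most two and $u$ is affine in $L$.
\item[(ii)] $u=u_0(L)+z\phi(L)$, where $u_0/\phi$ is a rational function with a multiple pole on the Riemann sphere.
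\item[(iii)] $u=z\phi(L)+z^{-1}\chi(L)$, where $\chi^2$ is a polynomial of degree at most two and $\chi\notin\C(L)$.
\end{itemize}
\end{lem}

\begin{proof}
If $h$ is a polynomial of degree at most two, then $u(r,\cdot)$ is a rational function whose square is such a polynomial. This is (i).

Assume that $h$ is any other rational function. Call a point \emph{special} if it is a finite pole of $h$, or if it is $\infty$ and $h$ has there a pole of order greater than two. Special points exist. At each of them $u(r,\cdot)$ has a pole, of order at least two in the case of $\infty$, and its leading coefficient is independent of $r$ up to sign. Take an uncountable set $S$ of real values of $r$ on which all these signs agree, and fix $r_1\in S$. For $r\in S$,
\[
u(r,\cdot)-u(r_1,\cdot)=\frac{W(r,\cdot)-W(r_1,\cdot)}{u(r,\cdot)+u(r_1,\cdot)}.
\]
The right-hand side vanishes at the finite special points, and it is bounded at $\infty$ if this point is special. The left-hand side has no other finite poles, and it is $O(L)$ if $\infty$ is not special. So this difference is a polynomial of degree at most one. It is a multiple of $\phi=L-L_*$ if $h$ has a finite pole $L_*$, and of $\phi=1$ otherwise. By the identity theorem the same is true for all $r$ near $r_0$. This is (ii) with $u_0=u(r_1,\cdot)$, and $z'\neq0$ because $u_r=z'\phi$.

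Finally assume that $h\notin\C(L)$. The normal closure of $\F$ over $\C(L)$ is the field of meromorphic functions on a compact Riemann surface. It has an automorphism $g$ over $\C(L)$ with $gh\neq h$. For fixed $r$, writing $u=u(r,\cdot)$,
\[
(u+gu)(u-gu)=gh-h.
\]
The poles of both factors lie among those of $L$, $h$ and $gh$. Hence their zeros and poles lie in a finite set independent of $r$, and $u+gu$ has the same divisor for all $r$ in some uncountable set $S$. For $r\in S$ we then have $u+gu=2z(r)\phi$ and $u-gu=2\chi/z(r)$, with fixed functions $\phi$ and $\chi$. That is, $u=z\phi+z^{-1}\chi$. Two of the functions $u(r,\cdot)$ with $r\in S$ are linearly independent, because the zero $\lambda(r)$ moves with $r$. So $\phi$ and $\chi$ are independent elements of $\F$, analytic at $L_0$. By the identity theorem the formula holds for all $r$ near $r_0$, with $z$ analytic. At a zero of $u$ we have $u_r=2z'\phi$, and so $z'(r_0)\neq0$. Now
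\begin{equation}\label{conic}
W=(h+2\phi\chi)+\phi^2z^2+\chi^2z^{-2}.
\end{equation}
Since $1,z^2,z^{-2}$ are linearly independent, their three coefficients are polynomials in $L$ of degree at most two. Therefore $\F=\C(L,\phi\chi)$ is a quadratic extension of $\C(L)$. Its non-trivial automorphism changes the sign of $\phi\chi$, and so it fixes exactly one of $\phi$ and $\chi$. Replacing $z$ by $1/z$ if necessary, $\phi$ is rational, hence affine, and $\chi$ is not rational. This is (iii).
\end{proof}

\section{Determination of the effective potential}\label{sec:forms}

We begin with the case that contains the magnetic systems.

\begin{prop}\label{magnetic}
In case (i) the system is of type (M1), (M2) or (M3).
\end{prop}

\begin{proof}
We have $u=\alpha(r)(L-\lambda(r))$, with $\alpha$ real and non-vanishing. The first identity in \eqref{constants} reads
\begin{equation}\label{lambda}
\lambda'=-\frac{h'(\lambda)}{2\kappa\alpha}.
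\end{equation}
Write $\alpha^{-2}=P(\lambda)$. The coefficient of $u^2$ in $F$ is the residue at $u=0$ of
\[
\frac{F\,du}{u^3}=\frac{W_L\,dr}{2u^3}=-\kappa\left[\frac{h'(L)P(\lambda)}{(L-\lambda)^3}+\frac2{(L-\lambda)^2}\right]\frac{d\lambda}{h'(\lambda)}.
\]
This is the first period constant. Its vanishing gives $-\frac12h'\,(P/h')''+2(1/h')'=0$, that is,
\begin{equation}\label{P}
\Bigl(\frac P{h'}\Bigr)''=-\frac{4h''}{h'^3}.
\end{equation}

Suppose that $h''=0$. Then $P$ is affine. If $P$ is constant, $\alpha$ is constant and $\lambda$ is affine by \eqref{lambda}. Thus $u=br-A(L)$ and $h'=2\kappa b$, which is (M3). If $P$ is not constant, differentiating $\alpha^{-2}=P(\lambda)$ gives $(1/\alpha)'=-P'h'/(4\kappa)$, a non-zero constant. After a translation $1/\alpha$ is proportional to $r$, and $\lambda$ is affine in $r^2$. Thus $u=br-A(L)/r$ and $h'=4\kappa b$, which is (M2).

Suppose that $h''\neq0$ and write $h=h_0+k\kappa^2(L-L_*)^2$. Put $x=\lambda-L_*$, which does not vanish because $h'\neq0$. The solutions of \eqref{P} are
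\[
P=-\frac1{k\kappa^2}+p_1x+p_2x^2,
\]
and \eqref{lambda} becomes $x'=-k\kappa x/\alpha$. The functions $y=1/x$ and $s=1/(\alpha x)$ satisfy
\[
y'=k\kappa s,\qquad s^2=-\frac{y^2}{k\kappa^2}+p_1y+p_2 .
\]
Differentiating the second identity we get $y=y_0-\kappa s'$, with $y_0=k\kappa^2p_1/2$, and then $s''=-ks$. Finally $u=(y(L-L_*)-1)/s$. This is (M1) with $A=y_0(L-L_*)-1$.
\end{proof}

In the other two cases we will meet a functional equation related to the equality problem for weighted means (compare with \cite{DMP}). We solve it directly.

\begin{prop}\label{nonmagnetic}
In case (ii) the system is of type (K), and in case (iii) it is of type (H).
\end{prop}

\begin{proof}
Put $\xi=z$ and $j=1$ in case (ii), and $\xi=\log z$ and $j=2$ in case (iii). Then $\xi$ is a local complex coordinate. Let $\xi_0(L)$ be its value at $\rho(L)$, so that $\xi_0'\neq0$. We have, respectively,
\[
u=\phi\cdot(\xi-\xi_0),\quad \xi_0=-\frac{u_0}\phi,\qquad\text{and}\qquad u=2\phi e^{\xi_0}\sinh(\xi-\xi_0),\quad e^{2\xi_0}=-\frac\chi\phi .
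\]
In both cases $\sigma$ is the reflection $\xi\mapsto2\xi_0(L)-\xi$. Define
\[
N=W_L-2j\kappa\phi z'.
\]
In case (ii), $W_r=2u\phi z'$ and so $N/W_r=\psi-\kappa/u$. In case (iii), the function $v=z\phi-z^{-1}\chi=2\phi e^{\xi_0}\cosh(\xi-\xi_0)$ is fixed by $\sigma$. We have $W_r=2uv\xi'$ and $u+v=2z\phi$, whence $N/W_r=\psi-\kappa/u-\kappa/v$. By \eqref{iso}, $N/W_r$ is fixed by $\sigma$ in both cases. Since $W_r/\xi'$ is odd under the reflection, so is
\[
N/\xi'=y_0(\xi)+y_1(\xi)L .
\]

We claim that $N=0$. The derivatives of even order of an odd function vanish at the centre of symmetry. Thus, with $\mathbf y=(y_0,y_1)$, the vectors $\mathbf y$, $\mathbf y''$ and $\mathbf y^{(4)}$ evaluated at $\xi_0(L)$ are all multiples of $(-L,1)$. Suppose that $\mathbf y\not\equiv0$. Where $y_1\neq0$, the vectors $\mathbf y$ and $\mathbf y'$ are independent, $\mathbf y''=\beta(\xi)\mathbf y$ and $\mathbf y^{(4)}=(\beta''+\beta^2)\mathbf y+2\beta'\mathbf y'$. Hence $\beta$ is constant, and $y_0,y_1$ is a basis of solutions of $y''=\beta y$. From $L=-y_0(\xi_0)/y_1(\xi_0)$ we obtain a M\"obius function $M(L)$ such that
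\[
\xi_0=M\quad\text{if }\beta=0,\qquad 2\sqrt\beta\,\xi_0'=M'/M\quad\text{if }\beta\neq0.
\]
In case (ii) both are impossible, because $\xi_0$ has a multiple pole and its derivative has no residues.

In case (iii) we have $4\xi_0'=R'/R$, where $R=\chi^2/\phi^2$ is a rational function of degree at most two which is not a square. As $R'/R$ has non-zero residues, $\beta\neq0$. Comparing residues, $2/\sqrt\beta$ is an integer $n$ and $R$ is proportional to $M^n$. This forces $n=\pm1$ and $\beta=4$. So $y_0$ and $y_1$ are independent combinations of $z^2$ and $z^{-2}$, and
\[
W_L/\xi'=4\kappa\phi z+y_0+y_1L .
\]
Both sides are affine in $L$. Apply to them a non-zero linear form on the space of affine functions that vanishes at $\phi$. The right-hand side gives a non-zero element of $\C(z^2)$, and the coefficients of $W_L$ lie in $\C(z^2)$ by \eqref{conic}. Therefore $\xi'\in\C(z^2)$. The displayed identity now implies $z\in\C(z^2)$, which is absurd. The claim is proved.

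The identity $N=0$ says that $(L-a)f^{-2}=j\kappa\phi z'$. Hence $a$ is constant and, after rescaling $z$, we have $\phi=L-a$ and $f^{-2}=j\kappa z'$. In case (ii),
\[
W=(h+u_0^2)+2u_0\phi\,z+\phi^2z^2,
\]
and the coefficients of $1,z,z^2$ are polynomials in $L$ of degree at most two. We compare this formula, and \eqref{conic} in case (iii), with \eqref{W}. After adding a constant to $z$ in case (ii), we obtain the formulas (K) and (H), possibly with complex constants. Moreover $V_1\neq0$, since otherwise $W_{rL}=2W_r/(L-a)$ would vanish at $(r_0,L_0)$.

It remains to see that everything is real. As $z'$ is real, $z=\zeta+ic$ with $\zeta$ real and $c$ a real constant. In (K), the function $(\zeta+ic)^2+b$ is real on an interval, so $c=0$. In (H), the rational function $V_0+V_1(\zeta+ic)^{-2}$ is real on an interval, so its only pole is real and again $c=0$. The constants are then real.
\end{proof}

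\section{The case of an equator}\label{sec:equator}

We now consider an isochronous family for which \eqref{moving} fails. The data are only known to be smooth.

\begin{lem}\label{dichotomy}
If $\rho'(L_0)=0$, then $\rho$ is constant near $L_0$.
\end{lem}

\begin{proof}
Take a small interval $I$ around $L_0$. If $\rho$ is not constant on $I$, the set $\{\rho'\neq0\}$ has a component $I_1$ with an endpoint $L_1\in I$, and $\rho'(L_1)=0$. By Sections~\ref{sec:analytic}--\ref{sec:forms}, the system is analytic on $\rho(I_1)$ and it is of one of the types (K), (H), (M1)--(M3) near one point. By analytic continuation the same formulas hold on all of $\rho(I_1)$. We will show that $W_{rL}(\rho(L),L)$ stays away from zero as $L\to L_1$ in $I_1$, which is a contradiction.

In (K) and (H) we have $(L-a)W_{rL}=-4V'$ along the circular motions. Here $V'$ equals $V_1f^{-2}/\kappa$ or $-V_1f^{-2}/(\kappa z^3)$, and $z$ is bounded because $z'$ is bounded. In the other types $W_{rL}=2u_ru_L$, where $2u_r^2=W_{rr}$ stays away from zero. At $u=0$ the derivative $u_L$ equals, respectively,
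\[
-\frac{A(L_*)}{(L-L_*)s},\qquad -\frac{A'}r,\qquad -A' .
\]
The numerators are non-zero constants and the denominators are bounded.
\end{proof}

\begin{prop}\label{equator}
If $\rho$ is constant near $L_0$, the system is of type (T).
\end{prop}

\begin{proof}
Adding constants to $a$ and $V$, and reversing $\theta$ if necessary, we can assume that $a(r_0)=V(r_0)=0$ and $L_0>0$. Then $h=L^2/f_0^2$, with $f_0=f(r_0)$, and $\kappa>0$. Since $r_+-r_-$ vanishes when $E=h(L)$, the integration of \eqref{width} gives
\begin{equation}\label{arccos}
r_+-r_-=2\kappa f_0\arccos\frac L{f_0\sqrt E}.
\end{equation}
Put $\epsilon=1/L-1/L_0$ and
\[
w=L^{-2}W-f_0^{-2}=w_0(r)+\epsilon w_1(r)+\epsilon^2w_2(r).
\]
The three functions $w_i$ vanish at $r_0$ together with their first derivatives, and $w_0''(r_0)>0$. We will prove that $w_1=w_2=0$ near $r_0$. Then $W/L^2$ is independent of $L$, so that $a=V=0$ and \eqref{arccos} is the condition (T).

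\emph{Step 1. Four identities.} By \eqref{arccos}, for small $e>0$ the length of the interval $\{w\leq e\}$ around $r_0$ is independent of $\epsilon$. Hence so is $\int\varphi(w)\,dr$, for every test function $\varphi$ supported in a small interval $]0,e_0[$. From now on $r_\pm$ are the two solutions of $w_0(r)=e$, and
\[
\omega_\pm=\frac1{|w_0'(r_\pm)|},\qquad \av g=\omega_+g(r_+)+\omega_-g(r_-).
\]
Then $\int\varphi^{(i)}(w_0)g\,dr=(-1)^i\int\varphi\,\av g^{(i)}de$, where derivatives of averages are taken with respect to $e$. The coefficients of $\epsilon,\dots,\epsilon^4$ in $\int\varphi(w)\,dr$ vanish. Therefore the four functions
\begin{equation}\label{four}
\av{w_1},\quad 2\av{w_2}-\av{w_1^2}',\quad 6\av{w_1w_2}-\av{w_1^3}',\quad 12\av{w_2^2}-12\av{w_1^2w_2}'+\av{w_1^4}''
\end{equation}
are polynomials in $e$ of degree at most one.

Let $\mathcal S$ denote the smooth functions on $[0,e_0[$. A smooth even function of $y$ is a smooth function of $y^2$ \cite{Whi}. Using a coordinate $y$ with $w_0=y^2$, we deduce that $\av g\in e^{i-1/2}\mathcal S$ if $g$ is a product of $i$ factors $w_1$ or $w_2$. So the functions \eqref{four} lie in $e^{-1/2}\mathcal S$. The only polynomial in this class is zero, and thus all of them vanish.

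\emph{Step 2. A linear equation.} Define
\[
m=\av{w_1^2},\qquad n=\frac1{\omega_++\omega_-},\qquad q=(\omega_--\omega_+)\sqrt{\frac n{\omega_+\omega_-}},\qquad \vartheta=w_1(r_+)+w_1(r_-).
\]
Then $m\in e^{3/2}\mathcal S$, $q\in e^{3/4}\mathcal S$, and $n\in e^{1/2}\mathcal S$ with positive leading coefficient. Suppose that $m\not\equiv0$, and let $]e_1,e_2[$ be a maximal interval where $m>0$. Since $\av{w_1}=0$, we can write $w_1(r_\pm)=\pm\gamma\omega_\mp$. It follows that $\vartheta=\pm q\sqrt m$, with a fixed sign on this interval, and that $w_1^2=nm+\vartheta w_1$ at both points $r_\pm$. Moreover, $1$ and $w_1$ form an orthogonal basis of the functions on these two points. Using the first three identities we find
\begin{align*}
\av{w_1^3}&=m\vartheta, & \av{w_1^2w_2}&=\tfrac12nmm'+\tfrac16\vartheta(m\vartheta)',\\
\av{w_1^4}&=nm^2+m\vartheta^2, & \av{w_2^2}&=\tfrac14nm'^2+\frac{((m\vartheta)')^2}{36m}.
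\end{align*}
The fourth identity becomes
\[
3nm'^2-6(nmm')'+(nm^2)''+\frac{((m\vartheta)')^2}{3m}-(m'\vartheta^2)'=0.
\]
Substituting $\vartheta=\pm q\sqrt m$ and setting $G=4n+q^2$, this is
\[
G\bigl(mm''+\tfrac14m'^2\bigr)+\tfrac12G'mm'=\bigl(n''+\tfrac13q'^2\bigr)m^2.
\]
In consequence $\mu=m^{5/4}$ solves the linear equation
\begin{equation}\label{linear}
G\mu''+\tfrac12G'\mu'=\tfrac54\bigl(n''+\tfrac13q'^2\bigr)\mu .
\end{equation}

\emph{Step 3. Uniqueness.} If $e_1>0$, the equation is regular at $e_1$ and both $\mu$ and $\mu'$ tend to zero there. Then $\mu\equiv0$, a contradiction. If $e_1=0$, the vector $\mathbf z=(\mu,e\mu')$ is $O(e^{15/8})$ and \eqref{linear} takes the form
\[
e\,\mathbf z'=\left[\begin{pmatrix}0&1\\-5/64&3/4\end{pmatrix}+O(e)\right]\mathbf z .
\]
The constant matrix has Euclidean norm less than $3/2$. By Gronwall's lemma, $|\mathbf z(e)|\leq(e/\tilde e)^{3/2}|\mathbf z(\tilde e)|$ for small $0<\tilde e<e$. Letting $\tilde e\to0$ we get $\mathbf z(e)=0$, again a contradiction.

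Thus $m\equiv0$ and $w_1=0$. The last function in \eqref{four} reduces to $12\av{w_2^2}$, and so $w_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are sufficient by Proposition~\ref{sufficiency} and Lemma~\ref{translation}. Conversely, by Lemma~\ref{translation} the Bertrand property gives an isochronous family with rational $\kappa$. If $\rho'(L_0)\neq0$ we apply Lemma~\ref{three} and Propositions~\ref{magnetic} and~\ref{nonmagnetic}. If $\rho'(L_0)=0$ we apply Lemma~\ref{dichotomy} and Proposition~\ref{equator}.
\end{proof}

\section{A complete example and rotating spacetimes}\label{sec:appl}

\begin{proof}[Proof of Proposition~\ref{example}]
The function $f$ is odd, with $f'(0)=1$, and it is positive on $]0,+\infty[$. The functions $a$ and $V$ are even and $a(0)=0$. So the system extends smoothly to a complete plane. The field strength is $a'/f=2\beta D^{-3/2}$. The curvature $-f''/f$ equals $-1-3\beta^2$ at the origin and tends to $-1$ at infinity. The effective potential is
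\[
W=\frac{L^2}{\sinh^2r}-\frac{(\beta L+1)^2}{\cosh^2r}.
\]
This is \eqref{M1} with $s=\frac12\sinh2r$, $k=-4$, $\delta=1$, $h_0=0$, and with $A$ and $B$ defined by $B-A=L$ and $B+A=\beta L+1$. Since $W_r=2uv/s$, every circular motion is a zero of $u$ or of $v$. In the first case it is of type (M1) with $\kappa=(\beta+1)/2$. Exchanging $A$ and $B$ preserves $W$ and exchanges $u$ and $v$. So in the second case it is of type (M1) with $\kappa=(\beta-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rotating}]
The geodesic flow of \eqref{spacetime} has the Hamiltonian
\[
\frac12\left(-\frac{p_t^2}{\mathcal N^2}+p_r^2+\frac{(p_\theta+ap_t)^2}{f^2}\right).
\]
Along a timelike geodesic $p_t$ is a non-zero constant, and we choose the affine parameter so that $p_t=-1$. The Hamiltonian becomes $\frac12(p_r^2+W(r,p_\theta))$, with $W$ given by \eqref{W} and $2V=-\mathcal N^{-2}$. Hence the projections of the timelike geodesics are exactly the solutions of \eqref{motion} with $E<0$. This is an open condition, and Theorem~\ref{main} applies.
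\end{proof}

\end{document}
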